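\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Anomaly Driven Cosmology beyond the Big Boost:\\ Painlev\'e Transition and Big Rip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the fate of the big boost singularity of anomaly driven cosmology when the $\Box R$ part of the conformal anomaly, discarded in the original scenario, is kept. For a small positive coefficient $\delta$ of the corresponding $R^2$ term we prove that the Universe follows the big boost solution, passes the singular moment with finite curvature and ends in a {\it big rip}. During the transition the Hubble factor is asymptotically a fractional linear function of the tritronqu\'ee solution of the first Painlev\'e equation. The rip is delayed by three universal terms, of orders $\delta^{2/5}$, $\delta^{1/2}$ and $\delta^{3/5}$, which we find in closed form. The same law holds for a contracting Universe with ordinary matter and a fixed field content, which ends in a big crunch.
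\end{abstract}

\section{Introduction}

The stress tensor of conformal fields on a Friedmann background is fixed by their anomaly up to a radiation term. This makes their back reaction one of the few problems of semiclassical gravity that reduce to an ordinary differential equation \cite{Wald,FHH,Starobinsky}. Barvinsky, Deffayet and Kamenshchik \cite{BDK} studied this equation for the closed Universe with the initial conditions of \cite{slih}. They found that the Casimir energy is screened, and that a growing Gauss-Bonnet anomaly coefficient leads to a stage of acceleration. This stage ends in the {\em big boost}, where the Hubble factor reaches a square root branch point and $\ddot a$ diverges. Their analysis sets the coefficient of $\Box R$ in the anomaly exactly to zero, and it leaves the later evolution to an unknown UV completion.

The same branch point has appeared in other settings. It is one of the possible obstructions in the global existence theorem of Pinamonti and Siemssen \cite{PS}. Awad \cite{Awad} proposed to cross it by gluing a contracting solution to an expanding one, and similar points occur in quasi-topological gravity \cite{BM}. These works also use equations without higher derivatives. The $R^2$ term, on the other hand, is known to soften or remove many sudden singularities \cite{NO,ABS,HAE}, and it has been used to generate inflation in the model of \cite{slih}, see \cite{BKN}. The closest work to ours is by Carlson {\it et al.} \cite{Carlson}. For a flat Universe with constant anomaly coefficients they classified the effect of the full anomaly on singularities that a dark energy fluid already produces in Einstein theory. In particular, a phantom big rip survives a positive $R^2$ term. The big boost is created by the anomaly itself, and its fate is a singular perturbation problem at the branch point.

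Here we solve this problem for flat and closed models, with a general matter density and a constant or variable anomaly coefficient. We show that a small positive $R^2$ term makes the curvature finite at the big boost, but turns it shortly afterwards into a big rip. We obtain the Hubble factor all the way to the rip, and the moment of the rip to three orders, with proofs of the error estimates. For the power law scenario of \cite{BDK} we also show that the rip occurs for every positive $R^2$ coefficient and arbitrary late time expanding data.

The first Painlev\'e equation is the known local model for slow passage through a fold. This idea is due to Haberman \cite{Haberman}, see also \cite{LY,Chiba}, and it has been applied to the plunge of black hole binaries \cite{plunge}. Here it accounts for the leading term of the delay. The other two terms, and the nature of the final singularity, depend on the full nonlinear structure of the anomaly.

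\section{Cosmological evolution generated by the full conformal anomaly}

Let $\beta$ and $\alpha$ be the coefficients of the Gauss-Bonnet invariant $E$ and of $\Box R$ in the anomaly, with any bare $R^2$ term included in $\alpha$. We use the notation\footnote{Signs are fixed by the trace equation $R-\delta\Box R-BE/4=-8\pi G\,T$, valid for constant $B$, where $T$ is the trace of the matter stress tensor and $R>0$ in de Sitter space.}
\begin{equation}
B=\frac{\beta G}{\pi},\quad \delta=\frac{\alpha G}{4\pi},\quad
\varrho=\frac{8\pi G}{3}\varepsilon,\quad \kappa=\frac{k}{a^2},\quad X=H^2+\kappa,
\end{equation}
where $H=\dot a/a$, $k=0$ or $1$, and $\varepsilon$ is the energy density without its Casimir part. For $\delta=0$ the modified Friedmann equation of \cite{BDK} is $X-BX^2/2=\varrho$. As in that paper, $B$ may be a prescribed function of $a$.

A constant $\delta\neq0$ amounts to replacing $R$ by $R+\delta R^2/6$ in the Einstein action. This adds $\delta\,(RX/3-R^2/36+H\dot R/3)$ to the left hand side, with $R=6(\dot H+H^2+X)$. The result is
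\begin{equation}
X-\frac B2X^2+\delta\big(2H\ddot H-\dot H^2+6H^2\dot H-2\kappa H^2+\kappa^2\big)=\varrho. \label{Fr}
\end{equation}
For constant $B$ this is the standard semiclassical equation \cite{Starobinsky,Carlson}. On the static Einstein Universe it contains the Casimir term $(B/2-\delta)/a^4$, so that $\varrho$ still counts only real excitations. We take $\delta=1/M^2>0$, where $M$ is the scalaron mass. For $\delta<0$ the scalaron is a tachyon, and we do not consider this case.

To treat expansion and contraction together we put $\sigma={\rm sign}\,H$, $h=|H|$ and $N=\sigma\ln(a/a_\infty)$, with a reference value $a_\infty$ fixed below. Then $\dot N=h$, and (\ref{Fr}) reads
\begin{align}
&\delta\big(2h\ddot h-\dot h^2+6\sigma h^2\dot h\big)=F\equiv P+\delta(2\kappa h^2-\kappa^2), \label{heq}\\
&P(h,N)=\frac B2X^2-X+\varrho=\frac B2\Big(X-\frac1B\Big)^2-\frac{D}{2B},\qquad D=1-2B\varrho. \label{P}
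\end{align}
Since $0\le\kappa\le X$, we always have
\begin{equation}
F\ge\Big(\frac B2-\delta\Big)X^2-X+\varrho. \label{Fbound}
\end{equation}

Following the substitution of Ruzmaikina and Ruzmaikin \cite{RR}, let $q=(e^{\sigma N}h)^{3/2}$. The bracket in (\ref{heq}) equals $(4h^4/3q)\,d^2q/dN^2-3h^4$, so that we obtain a Newton equation without friction,
\begin{equation}
\delta\frac{d^2q}{dN^2}=\frac{3q}{4h^4}\big(F+3\delta h^4\big)=\Phi(q,N)+\delta\,\Psi(q,N). \label{qeq}
\end{equation}
The functions $\Phi=3qP/4h^4$ and $\Psi=3q(3h^2-\kappa)X/4h^4$ are smooth for $q>0$ and independent of $\delta$.

\section{Big boost and big rip}

For $\delta=0$ the branch with the general relativistic limit is
\begin{equation}
h_0^2(N)=\frac{1-\sqrt D}{B}-\kappa. \label{h0}
\end{equation}
The big boost occurs where $D$ vanishes, and we take this point as $a_\infty$. The evolution starts at a time $t_i$ with $N=N_i<0$. We assume that
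\begin{itemize}
\item[(i)] $B$ and $\varrho$ are smooth for $N\ge N_i$, with $B\ge b>0$ and $\varrho\ge0$;
\item[(ii)] $D>0$ on $[N_i,0)$, $D(0)=0$ and $\nu\equiv-dD/dN|_{N=0}>0$;
\item[(iii)] $h_0>0$ on $[N_i,0]$.
\end{itemize}
No sign condition is imposed on $D$ at later times. The big boost time is $t_\infty=t_i+\int_{N_i}^0dN/h_0$. We write $H_\infty=\sigma h_0(0)$, $B_\infty=B(0)$ and introduce two time scales and a small parameter,
\begin{equation}
\tau=\left(\frac{24\,\delta^2}{\nu|H_\infty|}\right)^{1/5},\qquad
\theta=\left(\frac{3\,\delta}{2B_\infty H_\infty^2}\right)^{1/2},\qquad
\eta=\frac{\theta^2}{\tau^2}\propto\delta^{1/5}. \label{scales}
\end{equation}

We need the following facts about the first Painlev\'e equation \cite{JK,AT},
\begin{equation}
y''=6y^2+x. \label{PI}
\end{equation}
It has a unique solution, the real tritronqu\'ee, with
\begin{equation}
y=y_0+z,\quad y_0=-\sqrt{-x/6},\quad z=O(x^{-2}),\quad z'=O(|x|^{-3}),\quad x\to-\infty. \label{yas}
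\end{equation}
This solution is smooth up to its first real pole $x_p$, near which
\begin{equation}
y=\frac1{(x-x_p)^2}-\frac{x_p}{10}(x-x_p)^2-\frac16(x-x_p)^3+c_4(x-x_p)^4+\dots \label{Laurent}
\end{equation}
The published values, not used in the proofs, are $x_p\simeq2.38417$, $c_4\simeq-0.06214$ and $y'(0)\simeq0.305$. We fix $u_1\geq1$ so large that $y'>0$ and $3y^3\le y'^2\le5y^3$ on the interval to the left of $x_p$ where $y\ge u_1$. The inverse function on this interval is
\begin{equation}
\xi(u)=x_p-u^{-1/2}+O(u^{-5/2}). \label{xi}
\end{equation}
The Painlev\'e Hamiltonian ${\cal H}=y'^2/2-2y^3-xy$ satisfies ${\cal H}'=-y$. Substitution of (\ref{yas}) and (\ref{Laurent}) gives
\begin{align}
&{\cal H}=4y_0^3-\int_{-\infty}^xz\,dx=4y_0^3+O(|x|^{-1}), &&x\to-\infty, \label{Hinf}\\
&{\cal H}=\frac1{x-x_p}-14c_4+O(|x-x_p|), &&x\to x_p. \label{Hpole}
\end{align}

Our main result is the following.

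\medskip\noindent{\bf Theorem.} {\it Assume (i)--(iii) and fix $K>0$. For all sufficiently small $\delta>0$, every solution of (\ref{Fr}) with
\begin{equation}
N(t_i)=N_i,\qquad |H(t_i)-\sigma h_0(N_i)|\le K\delta^{1/2},\qquad|\dot H(t_i)|\le K \label{data}
\end{equation}
has the following properties, uniformly in these data.

(a) For $N_i\le N\le-|H_\infty|\tau$ one has $h-h_0=O(\delta N^{-2}+\delta^{1/2}|N|^{-1/4})$.

(b) Define $s$ and $u$ by
\begin{equation}
t=t_\infty+\tau s,\qquad H=H_\infty\frac{1+3\eta u}{1-\eta u}. \label{Mobius}
\end{equation}
Then $u=y(s)+O(\eta)$ and $du/ds=y'(s)+O(\eta)$ on compact subsets of $s<x_p$. Moreover, $s=\xi(u)+O(\eta)$ in the whole range $u_1\le u<1/\eta$.

(c) The solution is smooth up to a finite time $t_r$. At this time $|H|\to\infty$, with $a\to\infty$ for $\sigma=1$ and $a\to0$ for $\sigma=-1$, and
\begin{equation}
t_r=t_\infty+x_p\,\tau-\theta-8c_4\frac{\theta^2}{\tau}+o(\delta^{3/5}). \label{law}
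\end{equation}}

The conditions (\ref{data}) allow scalaron oscillations with an amplitude of order one in $\dot H$. In particular, they include the initial data of the big boost solution itself.

The proof occupies the next three sections. We use units with $|H_\infty|=1$, so that $q=1$ at the big boost. The constants implied by $O$, $\lesssim$ and $\asymp$ (a two-sided bound) do not depend on $\delta$ or on the data (\ref{data}). Note that $\tau\propto\eta^2$, $\theta\propto\eta^{5/2}$ and $\delta\propto\eta^5$.

\section{Approach to the big boost}

From (\ref{P}) we have $\Phi(q,0)=\frac38B_\infty q(1-q^{-4/3})^2$ and $\Phi_N(1,0)=3\nu/8B_\infty$. We rescale the variables as
\begin{equation}
N=\tau x,\qquad q=1+6\eta Y,
\end{equation}
and denote $d/dx$ by a prime. As long as $q$ stays in a compact subset of $(0,\infty)$ and $N$ is bounded, (\ref{qeq}) becomes
\begin{equation}
Y''=f(Y,x)+O(\eta^3),\qquad f=\frac{\Phi(1+6\eta Y,\tau x)}{4B_\infty\eta^2}, \label{Yeq}
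\end{equation}
with $\partial_Y^j\partial_x^lf=O(\eta^{j+2l-2})$. For bounded $Y$ and $x$ the Taylor expansion gives
\begin{equation}
f=6Y^2+x+\eta\,(-48Y^3+\gamma xY)+O(\eta^2). \label{fexp}
\end{equation}
The constant $\gamma$ depends on the model and will drop out of (\ref{law}).

In this section $x_i\le x\le-1$, where $x_i=N_i/\tau$, so that $\eta\lesssim|x|^{-1/2}$. By (ii) and (iii), $h_0$ and $q_0=(e^{\sigma N}h_0)^{3/2}$ are smooth functions of $\sqrt{-N}\asymp\eta|x|^{1/2}$. Therefore $Y_0=(q_0-1)/6\eta$, which solves $f(Y_0,x)=0$, has the form
\begin{equation}
Y_0=y_0+k_1\eta x+O(\eta^2|x|^{3/2}), \label{Y0}
\end{equation}
with a constant $k_1$, and this expansion can be differentiated twice. Since $\Phi_q(q_0,N)=-\sqrt D/h_0^2$, the squared frequency $W^2=-f_Y(Y_0,x)$ equals $-12y_0$ times a smooth positive function of $\sqrt{-N}$, which is $1$ at the origin. Thus
\begin{equation}
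W\asymp|x|^{1/4},\quad W^2+12y_0=O(\eta|x|),\quad g\equiv\frac{W'}{2W}=O(|x|^{-1}),\quad g'=O(x^{-2}).
\end{equation}

We put $Y=Y_0+z+v$ and suppose that $|v|$ is below a small fixed constant. Using $f_{YY}=12+O(\eta|x|^{1/2})$, we have
\begin{align*}
&f(Y_0+z+v,x)=f(Y_0+v,x)+f(Y_0+z,x)+O(|zv|),\\
&f(Y_0+z,x)=12y_0z+6z^2+O(\eta/|x|),\\
&Y_0''+z''=12y_0z+6z^2+O(\eta^2|x|^{-1/2}),
\end{align*}
where the last line follows from (\ref{PI}) and (\ref{Y0}). Hence
\begin{equation}
v''=-W^2v-U_v+{\cal R},\qquad{\cal R}=O\big(|v|x^{-2}+\eta|x|^{-1}\big), \label{veq}
\end{equation}
with $U(v,x)=-\frac12\int_0^v(v-\bar v)^2f_{YY}(Y_0+\bar v,x)\,d\bar v$. This potential obeys $U=O(|v|^3)$ and $U_v=O(v^2)$. Since $Y_0'=O(|x|^{-1/2})$, it also obeys $U_x=O(|v|^3/|x|)$.

Now consider the adiabatic invariant
\begin{equation}
I=\frac1W\Big(\frac{p^2}2+\frac{W^2v^2}2+U\Big),\qquad p=v'+gv. \label{I}
\end{equation}
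Direct differentiation gives the identity
\begin{equation}
WI'=p{\cal R}+(g'-g^2)\,pv-g\,(vU_v+2U)+U_x. \label{Iprime}
\end{equation}
For small $v$ we have $|p|\lesssim I^{1/2}|x|^{1/8}$ and $|v|\lesssim I^{1/2}|x|^{-1/8}$. Therefore
\begin{equation}
|I'|\lesssim\eta I^{1/2}|x|^{-9/8}+I|x|^{-9/4}+I^{3/2}|x|^{-13/8}.
\end{equation}
All three weights are integrable at infinity. The data (\ref{data}) give $v=O(\eta^{3/2})$ and $v'=O(\eta)$ at $x_i$, so that $I^{1/2}(x_i)\lesssim\eta^{5/4}\asymp\eta|x_i|^{-1/8}$. The Gronwall inequality then yields $I^{1/2}\lesssim\eta|x|^{-1/8}$ as long as $I$ and $v$ are small. By continuity they remain small on the whole interval, and
\begin{equation}
|v|\lesssim\eta|x|^{-1/4},\qquad|v'|\lesssim\eta. \label{vbound}
\end{equation}
Since $h-h_0=O(\eta|z+v|)$, this proves (a).

We also need the time accumulated during this stage. We have
\begin{equation}
\frac1h-\frac1{h_0}=-4\eta\,m\,(z+v)+O\big(\eta^2(z^2+v^2)\big),\qquad m=e^{\sigma N}q_0^{-5/3},
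\end{equation}
where $m=1+O(\eta|x|^{1/2})$ and $m'=O(|x|^{-1})$. By (\ref{yas}) and (\ref{vbound}), $\int(z^2+v^2)\,dx=O(1)$ and $\int_{x_i}^xmz\,dx=\int_{-\infty}^xz\,dx+O(\eta)$. For the term linear in $v$ we use $W^2v=-v''+O(\eta/|x|)$, which follows from (\ref{veq}) and (\ref{vbound}). Integration by parts gives
\begin{equation}
\int_{x_i}^xmv\,dx=-\frac{mv'}{W^2}\Big|_{x_i}^x+\int_{x_i}^x\Big(\frac m{W^2}\Big)'v'\,dx+O(\eta)=O(\eta),
\end{equation}
because $(m/W^2)'=O(|x|^{-3/2})$. At a fixed $x\le-1$ we also have $\int_N^0dN/h_0=-\tau\big(x+16\eta y_0^3+O(\eta^2)\big)$. Adding these contributions and using (\ref{Hinf}), we find
\begin{equation}
s=x+4\eta\,{\cal H}(x)+O(\eta^2). \label{time}
\end{equation}

\section{Painlev\'e stage}

By (\ref{Y0}) and (\ref{vbound}), $Y-y$ and its derivative are $O(\eta)$ at $x=-1$. Eqs. (\ref{Yeq})--(\ref{fexp}) and the Gronwall inequality then give $Y-y=O(\eta)$ in $C^2$ on every compact subset of $x<x_p$. On such subsets $s'=1/h=1-4\eta y+O(\eta^2)$, so that (\ref{time}) holds there too.

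Take any sequence $\delta\to0$ with any data (\ref{data}). By the Arzel\`a-Ascoli theorem, $(Y-y)/\eta$ converges locally in $C^1$ along a subsequence. Its limit $Y_1$ satisfies
\begin{equation}
LY_1=-48y^3+\gamma xy,\qquad L=\frac{d^2}{dx^2}-12y, \label{lin}
\end{equation}
and, by (\ref{Y0}) and (\ref{vbound}), $Y_1=k_1x+O(|x|^{-1/4})$ and $Y_1'=O(1)$ as $x\to-\infty$.

This equation can be solved in closed form. From (\ref{PI}) and the definition of ${\cal H}$ one finds
\begin{equation}
L(y^2)=8y^3+6xy+4{\cal H},\quad L({\cal H}y')=-16y^3-4xy-{\cal H},\quad Lx=-12xy.
\end{equation}
A particular solution is therefore
\begin{equation}
\hat Y=\frac67\big(y^2+4{\cal H}y'\big)+\gamma_1x,\qquad\gamma_1=-\frac\gamma{12}-\frac57. \label{Yhat}
\end{equation}
By (\ref{yas}) and (\ref{Hinf}), $\hat Y=k_2x+O(|x|^{-3/2})$ with a constant $k_2$, and $\hat Y'=O(1)$.

The difference $\varphi=Y_1-\hat Y$ solves $L\varphi=0$. We apply (\ref{I})--(\ref{Iprime}) to $\varphi$, with $W^2=-12y_0$, $U=0$ and ${\cal R}=12z\varphi$, and obtain $|I'|\lesssim I|x|^{-9/4}$. Thus $I$ either vanishes identically or stays between two positive constants on $x\le-1$. Boundedness of $I$ forces $k_1=k_2$. But then $I=O(|x|^{-1/4})$, and so $\varphi=0$. The limit does not depend on the subsequence, which proves that $Y=y+\eta\hat Y+o(\eta)$ on compact sets, uniformly in the data.

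Next we pass to the variable $u=(h-1)/\eta(h+3)$ of (\ref{Mobius}). Since $h=1+4\eta Y-4\eta^2Y^2-\sigma\tau x+O(\eta^3)$, we have
\begin{equation}
u=y+\eta\,\big(\hat Y-2y^2-\sigma\tau x/4\eta^2\big)+o(\eta), \label{uexp}
\end{equation}
where $\tau/\eta^2$ is a constant. Also $u'=y'+O(\eta)$. Together with (\ref{time}), this proves the first statement in (b).

At a fixed $u\ge u_1$, Eqs. (\ref{time}), (\ref{Yhat}) and (\ref{uexp}) give
\begin{equation}
s-\xi(u)=\eta\,S(u)+o(\eta),\qquad
S=\frac47\Big({\cal H}+\frac{2y^2}{y'}\Big)+\gamma_2\frac{x}{y'}\,\bigg|_{x=\xi(u)}, \label{shift}
\end{equation}
with a model dependent constant $\gamma_2$. Near the pole $x/y'\to0$ and $2y^2/y'=-1/(x-x_p)+O(|x-x_p|^3)$. In view of (\ref{Hpole}) the poles in $S$ cancel, and
\begin{equation}
S(u)\to-8c_4,\qquad u\to\infty. \label{Slimit}
\end{equation}

\section{Runaway stage}

The expansion (\ref{fexp}) fails when $h-1$ becomes of order one. However, $N$ is then almost frozen, and the frozen equation is integrable. We introduce
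\begin{equation}
{\cal E}=\frac{\delta\dot h^2}{h}-V(h),\qquad V=\frac{B_\infty}{6h}(h-1)^3(h+3),\qquad\frac{dV}{dh}=\frac{P(h,0)}{h^2}.
\end{equation}
As long as $\dot h>0$, (\ref{heq}) is equivalent to
\begin{equation}
\frac{d{\cal E}}{dh}=\frac{P(h,N)-P(h,0)+\delta(2\kappa h^2-\kappa^2)}{h^2}-6\sigma\delta\dot h. \label{Eeq}
\end{equation}
The map (\ref{Mobius}) sends the simple root $h=-3$ of $V$ to infinity. With $e=\tau^2{\cal E}/32\delta\eta^2$ it gives the exact relation
\begin{equation}
\Big(\frac{du}{ds}\Big)^2=4u^3+2\chi e,\qquad\chi=(1+3\eta u)(1-\eta u)^3=\frac{256\,h}{(h+3)^4}. \label{uenergy}
\end{equation}
This form is regular at $u=1/\eta$, where $h$ is infinite. It should be compared with the Painlev\'e relation
\begin{equation}
y'^2\big|_{x=\xi(u)}=4u^3+2e_P(u),\qquad\frac{de_P}{du}=\xi(u). \label{yenergy}
\end{equation}
By the previous section, $s-\xi$ and $e-e_P$ are $O(\eta)$ at $u=u_1$.

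Let $u_2=\eta^{-1}(1+O(\eta))$ be the value of $u$ at which $h=1/\eta$. Suppose that
\begin{equation}
u^{3/2}\le\frac{du}{ds}\le3u^{3/2} \label{boot}
\end{equation}
on an initial part of $[u_1,u_2]$, as is true near $u_1$. Then $s$ is bounded, $w\equiv h-1\gtrsim\eta$ and $\dot h\asymp\theta^{-1}w^{3/2}h^{1/2}$. Since $d(N-\tau s)/dt=w$, Eq. (\ref{time}) implies
\begin{equation}
|N-\tau s|\lesssim\eta^3+\theta\int_0^w\frac{d\bar w}{\sqrt{\bar w(1+\bar w)}}\lesssim\eta^2\min(w,1).
\end{equation}
In the last step we used $w\gtrsim\eta$ and $\theta\ln(1/\eta)\lesssim\eta^2$. In particular $N=O(\eta^2)$.

The function $P$ is a quartic polynomial in $h$, and $P_N(1,0)=\nu/2B_\infty$. Therefore
\begin{equation}
\frac{P(h,N)-P(h,0)}{h^2}=N\Big(\frac{\nu}{2B_\infty}+O(wh)\Big)+O(N^2h^2).
\end{equation}
Because $h/w\lesssim1/\eta$, the remainders here and the $\delta$-terms in (\ref{Eeq}) are all $O(\eta^2wh)$. With the scales (\ref{scales}) we obtain
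\begin{equation}
\frac{de}{dh}=\frac{s}{4\eta}+O\Big(\frac{wh}{\eta}\Big).
\end{equation}
Now $du=(1+O(w))\,dh/4\eta$, so that $e=e(u_1)+\int_{u_1}^us\,du+O(w^2h/\eta)$. Furthermore, $\chi w^2h/\eta\lesssim w^2/\eta h^2\asymp\eta u^2$ and $\chi-1=O(\eta u)$. Subtracting (\ref{yenergy}) from (\ref{uenergy}) we arrive at
\begin{equation}
\Big(\frac{du}{ds}\Big)^2-y'^2\big|_{x=\xi(u)}=2\int_{u_1}^u(s-\xi)\,du+O(\eta u^2). \label{diff}
\end{equation}

Let $\Delta(u)$ be the maximum of $|s-\xi|$ on $[u_1,u]$. Both velocities in (\ref{diff}) are of order $u^{3/2}$, and hence
\begin{equation}
\Big|\frac{d(s-\xi)}{du}\Big|\lesssim\Delta\,u^{-7/2}+\eta\,u^{-5/2}. \label{dshift}
\end{equation}
The Gronwall inequality gives $\Delta\lesssim\eta$. The right hand side of (\ref{diff}) is then $O(\eta u^2)$, so that (\ref{boot}) holds strictly for small $\eta$. By continuity the solution and all these estimates extend up to $u_2$.

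Eq. (\ref{dshift}) also shows that $s-\xi$ changes by $O(\eta\bar u^{-3/2})$ between any fixed $\bar u\geq u_1$ and $u_2$. We apply (\ref{shift}) at $\bar u$, let $\eta\to0$ and then let $\bar u\to\infty$. Using (\ref{Slimit}) and (\ref{xi}) we find
\begin{equation}
s(u_2)=\xi(u_2)-8c_4\eta+o(\eta)=x_p-\eta^{1/2}-8c_4\eta+o(\eta). \label{s2}
\end{equation}

It remains to consider $h\ge1/\eta$, where $N$ is no longer confined to a neighborhood of zero. For small $\delta$, (\ref{Fbound}) and (i) give $F\ge bh^4/4$. The quantity $\zeta=\dot h/h^2$ then obeys
\begin{equation}
\frac{2\dot\zeta}{h}+3\zeta^2+6\sigma\zeta=\frac{F}{\delta h^4}\ge\frac{b}{4\delta}. \label{zeta}
\end{equation}
At $u_2$ we have $\zeta\asymp1/\theta$. For a small constant $c>0$, (\ref{zeta}) gives $\dot\zeta>0$ whenever $\zeta=c/\theta$, so that $\zeta$ never falls below this value. Since $d(1/h)/dt=-\zeta$, the solution survives for a further time of at most $\theta\eta/c=O(\tau\eta^{3/2})$.

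If $N$ remained bounded during this time, $q$ would be bounded away from zero and (\ref{qeq}) would give $|d^2q/dN^2|\le C(\delta)\,q$. Then $q$ and $dq/dN$ would stay bounded and the solution could be continued. Therefore $N\to\infty$. Also $h\to\infty$, because $d\ln h/dN=\zeta\ge c/\theta$.

Between $u_2$ and $1/\eta$ both $s$ and $\xi$ change by $O(\eta^{3/2})$, which completes (b). Multiplying (\ref{s2}) by $\tau$ gives (\ref{law}) and completes the proof.

\section{Growing and constant numbers of conformal fields}

The scenario of \cite{BDK} has $\varrho\propto a^{-3}$ and $B\propto a^n$ with $n>3$, so that $\nu=n-3$. For $k=0$ we have $B_\infty H_\infty^2=1$, and (\ref{law}) takes the form
\begin{equation}
M(t_r-t_\infty)\simeq\frac{4.502}{\lambda}-1.225+0.395\,\lambda,\qquad
\lambda=\left(\frac{(n-3)H_\infty}{M}\right)^{1/5}\ll1.
\end{equation}
By part (b), the infinite acceleration of the big boost is replaced by the finite value
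\begin{equation}
\dot H(t_\infty)=4y'(0)\,H_\infty\frac{\eta}{\tau}\,\big(1+O(\eta)\big),
\end{equation}
which is of order $H_\infty^2(M/H_\infty)^{2/5}\ll M^2$.

In this scenario the rip itself requires neither small $\delta$ nor special data. Let $k=0$ or $1$, let $\delta>0$ be arbitrary, and suppose that for $N\ge N_1$
\begin{equation}
B\ge8\delta,\qquad\varrho-\frac1B\ge c\,e^{-4N},\qquad c>0. \label{late}
\end{equation}
The above power laws satisfy these conditions for large $N_1$. We claim that {\it every solution which is expanding at some $N\ge N_1$ ends in a big rip}. Indeed, (\ref{Fbound}) and $BX^2/4-X\ge-1/B$ give $F\ge\delta h^4+c\,e^{-4N}$. Eq. (\ref{qeq}) then implies
\begin{equation}
\frac{d^2q}{dN^2}\ge3q+c_1q^{-5/3},\qquad c_1=\frac{3c}{4\delta}. \label{convex}
\end{equation}
While $q$ decreases, the quantity $(dq/dN)^2-3q^2+3c_1q^{-2/3}$ cannot increase, so that $q$ stays away from zero. The right hand side of (\ref{qeq}) grows at most linearly in $q$ on bounded intervals of $N$. Hence the solution exists for all later $N$. By (\ref{convex}) its derivative eventually becomes positive, and afterwards $q\ge{\rm const}\cdot e^{\sqrt3N}$. Thus $h\ge{\rm const}\cdot e^{(2/\sqrt3-1)N}$. The Hubble factor diverges and the remaining time $\int^\infty dN/h$ is finite, as claimed.

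The theorem also applies to a fixed field content, when (\ref{Fr}) is a component of covariant equations. Let $B$ be constant and $\varrho\propto a^{-l}$. An expanding Universe reaches the branch point for phantom matter, $l<0$, with $\nu=-l$. In the flat case the occurrence of the rip agrees with \cite{Carlson}, while (\ref{Mobius}) and (\ref{law}) give its profile and time.

A contracting Universe reaches the branch point with ordinary matter, $l>0$, and $\nu=l$. It then ends in a big crunch at the time (\ref{law}). In particular, the bounce of \cite{Awad}, at which $H$ changes sign by a jump, is not the limit $\delta\to+0$ of solutions with the data (\ref{data}). By time reversal the same formulae describe the initial singularity of an expanding Universe.

\section{Conclusions}

We have extended the big boost scenario of \cite{BDK} to the full conformal anomaly with a non-tachyonic scalaron. The big boost turns out to be the limit $\delta\to+0$ of a family of big rips. For each small $\delta>0$ the curvature is finite at $t_\infty$, but the scale factor becomes infinite after the delay (\ref{law}). The three terms of this delay depend on the model only through $H_\infty$, $B_\infty$ and $\nu$, and they are the same for all data (\ref{data}). Since the delay tends to zero with $\delta$, the $R^2$ regularization selects no continuation of the big boost solution beyond $t_\infty$.

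These statements concern the homogeneous semiclassical equation. We have not studied inhomogeneous perturbations or the delay for scalaron oscillations larger than (\ref{data}). As in \cite{BDK}, a variable $\beta$ is prescribed and not derived from a microscopic model. Finally, the curvature exceeds any cutoff sufficiently close to $t_r$, so that a UV completion is still needed. The $R^2$ term moves this need from the big boost to the final part of the runaway stage.

\end{document}
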